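# Exact Neutrino Masses from Low Scale Partial Compositeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neutrinos can obtain Majorana masses by mixing with the composites of a light, nearly conformal hidden sector. Existing treatments postulate the conformal theory or model it in five dimensions. We realize the mechanism in an asymptotically free supersymmetric gauge theory and compute the neutrino mass matrix in closed form. When supersymmetry is unbroken in the hidden sector, the result is exact in the strong dynamics and contains no unknown matching coefficient. It requires neither of the restrictions on scaling dimensions in the original framework, $\Delta_N<5/2$ and $2\Delta_N+\Delta_{2N^c}\le 8$. Realistic masses then follow from order one couplings even with a cutoff at the PeV scale. We also show that the Majorana mass falls at least as fast as $1/p^2$ above the compositeness scale, up to logarithms, which strengthens the suppression of neutrinoless double beta decay.

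## 1 Introduction

The origin of neutrino masses is unknown, and their small size may be a sign of new strong dynamics. Singlet neutrinos can arise as bound states of a confining gauge theory [1,2] or as operators of a conformal field theory (CFT) [3]. Composite singlets lead naturally to the inverse seesaw [4,5].

Chacko, Fox, Harnik and Liu [6] showed that the compositeness scale $\Lambda$ can lie below the weak scale, within reach of many experiments. In their framework the Standard Model (SM) couples at a cutoff $M_{\rm UV}$, with strength $\hat\lambda$, to a fermionic CFT operator $\mathcal O_N$ of dimension $\Delta_N$. A relevant operator $\mathcal O_S$ generates a mass gap. A scalar operator $\mathcal O_{2N^c}$, of dimension $\Delta_{2N^c}$ and coefficient $\hat\mu$, violates lepton number. Their central result can be written as

$$
m_\nu\sim C\,\hat\lambda^2\hat\mu\,\frac{v^2}{M_{\rm UV}}\left(\frac{\Lambda}{M_{\rm UV}}\right)^{2\Delta_N+\Delta_{2N^c}-8}, \tag{1.1}
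$$

where $v=174$ GeV and $C$ is estimated by naive dimensional analysis. To avoid sensitivity to the ultraviolet they require

$$
\Delta_N<5/2,\qquad 2\Delta_N+\Delta_{2N^c}\le 8 . \tag{1.2}
$$

This result has three limitations. The existence of a suitable CFT is assumed. The coefficient $C$ involves an uncomputed sum over resonances. Finally, (1.2) prevents the last factor in (1.1) from being small, so a low cutoff requires small couplings. The three benchmarks of [6] with $M_{\rm UV}=2$ PeV have $\hat\lambda^2\hat\mu$ between $4\times10^{-14}$ and $5\times10^{-7}$.

The framework has since been given a five-dimensional realization, in which the scaling dimensions are free parameters [7]. It has been applied to long-lived particles [8] and, still using (1.1) and (1.2), to dipole moments [9]. Ref. [10] studies signals for $\Delta_N\ge5/2$ and sketches ultraviolet completions and seesaw scalings. To our knowledge, the mass in (1.1) has not been computed from a microscopic four-dimensional Lagrangian.

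In this paper we carry out that computation, taking the hidden sector to be supersymmetric QCD (SQCD). SQCD served as an example of an unparticle sector in [11], and superconformal running was used to suppress fermion masses in [12]. The additivity of chiral dimensions was invoked for conformal neutrinos in [3], where an irrelevant Majorana operator was found to regenerate the Weinberg operator at the cutoff. Our construction avoids that effect. The methods are standard ones from supersymmetric gauge theory, and they give the following results.

- **Neutrino masses:** Every rational $\Delta_N>3/2$ other than $5/2$ is realized by an explicit gauge theory. The mass matrix is given by Eq. (2.10) whether or not (1.2) holds. An $SU(3)$ theory with seven flavors gives $m_\nu=0.05$ eV for $\hat\lambda=\hat\mu=1$, $\Lambda=40$ GeV and $M_{\rm UV}=2$ PeV. See Section 2.
- **Spectrum:** In a controlled limit, the singlet neutrinos belong to the lightest hidden multiplet. Their exchange reproduces the exact formula. See Section 3.
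- **Neutrinoless double beta decay:** The off-shell Majorana mass falls at least as $1/p^2$, up to logarithms, for all the scaling dimensions above. See Section 4.

The price of these results is supersymmetry. We estimate the effects of its breaking, and other corrections, in Section 5. We conclude in Section 6.

## 2 An Inverse Seesaw from Supersymmetric QCD

### 2.1 The hidden sector

Consider an $\mathcal N=1$ $SU(n)$ gauge theory with $F$ flavors $Q^i,\tilde Q_i$, where $i=0,\dots,F-1$ and $3n/2<F<3n$. All these fields are neutral under the SM. We denote the mesons by $M^i{}_j=Q^i\tilde Q_j$, the gaugino condensate by $S$, and the holomorphic strong scale by $\Lambda_h$. We rely on three established results.

**(a)** The massless theory flows to an interacting superconformal fixed point. Its scalar chiral primaries are generated by mesons and baryons, their dimensions add under multiplication, and the mesons have dimension [13]

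$$
\Delta=3(F-n)/F,\qquad 1<\Delta<2 . \tag{2.1}
$$

**(b)** With nonzero quark masses $m_i$, the theory has $n$ gapped supersymmetric vacua, in which [14]

$$
S^n=\Lambda_h^{3n-F}\prod_i m_i . \tag{2.2}
$$

**(c)** In a supersymmetric vacuum, expectation values of products of gauge invariant chiral operators factorize, and the Konishi anomaly implies [15]

$$
\left\langle Q^i\,\frac{\partial W}{\partial Q^j}\right\rangle=\delta^i_j\,S . \tag{2.3}
$$

We single out the mesons

$$
N_\alpha=Q^\alpha\tilde Q_0,\qquad N^c_\alpha=Q^0\tilde Q_\alpha,\qquad Z=Q^0\tilde Q_0,\qquad \alpha=1,2,3,
$$

and couple the theory to the supersymmetric SM through

$$
W=\sum_i m_i\,Q^i\tilde Q_i+J_\alpha N_\alpha Z^{k-1}+\tfrac12\kappa_{\alpha\beta}N^c_\alpha N^c_\beta,\qquad J_\alpha=y_{a\alpha}L_aH_u . \tag{2.4}
$$

Here $a$ labels the lepton generations and $k$ is a positive integer. We require $n>2k$, so that $n\ge3$ and $F\ge5$. The minimal models have $k=1$ and $n=3$. We take $\kappa$ to be a small perturbation at the compositeness scale, as is appropriate for an inverse seesaw.

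Assigning lepton number $+1$ to $Q^0$ and $-1$ to $\tilde Q_0$ gives $N$ charge $-1$ and $N^c$ charge $+1$. This symmetry is broken only by $\kappa$. As spurions, $J$ and $\kappa$ have charges $+1$ and $-2$.

The three terms in (2.4) supply the three operators of [6]. The operator $\mathcal O_S$ is the $\theta^2$ component of the mass term, and is relevant because $\Delta+1<4$. The operator $\mathcal O_N$ is the fermionic component of $NZ^{k-1}$, and $\mathcal O_{2N^c}$ is the $\theta^2$ component of $N^cN^c$. Their dimensions are

$$
\Delta_N=k\Delta+\tfrac12,\qquad \Delta_{2N^c}=2\Delta+1 . \tag{2.5}
$$

Any rational $\Delta$ in $(1,2)$ can be obtained with $n$ as large as desired. The intervals $(k,2k)$ cover all numbers greater than 1 except 2. Hence every rational $\Delta_N>3/2$ other than $5/2$ occurs.

For $k=1$, Eq. (2.4) follows from a renormalizable theory with heavy singlets $P,\bar P,Y$:

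$$
W\supset M_{\rm UV}\left(P_\alpha\bar P_\alpha-\tfrac12Y_AY_A\right)-\hat\lambda_{a\alpha}P_\alpha L_aH_u+\bar P_\alpha N_\alpha+h_{A\alpha}Y_AN^c_\alpha . \tag{2.6}
$$

Eliminating them gives $y=\hat\lambda/M_{\rm UV}$ and $\kappa=h^Th/M_{\rm UV}$, with no Weinberg operator.

A symmetry explains its absence for every $k$. Give the SM leptons their usual lepton number, $\tilde Q_0$ charge $-1/k$, the spectator $\tilde Q_{F-1}$ charge $+1/k$, and all other hidden quarks charge zero. This $U(1)$ has no $SU(n)$ anomaly and is respected by both $y$ and $\kappa$. Only the quark masses break it. In the CFT it enforces

$$
\langle\mathcal O_N\,\mathcal O_N\,\mathcal O_{2N^c}\rangle=0 . \tag{2.7}
$$

The short distance divergence of this correlator is the origin of the second condition in (1.2). That condition therefore does not arise here.

### 2.2 The neutrino mass matrix

Treat $J_\alpha$ as a background chiral superfield. Since the hidden sector is gapped, integrating it out gives a local supersymmetric action for $J$ at low momenta. A term with two neutrino fields and no derivatives can come only from the superpotential $W_{\rm eff}(J)$, which obeys

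$$
\frac{\partial W_{\rm eff}}{\partial J_\alpha}=\langle N_\alpha Z^{k-1}\rangle . \tag{2.8}
$$

We need the right-hand side to first order in $J$. Since (2.4) is nonrenormalizable, counterterms could in principle modify (2.3) or (2.8). Appendix A shows that for $n>2k$ there are none that affect the result.

The condensate $S$ is holomorphic in the couplings, regular at $J=\kappa=0$, and neutral under lepton number. It can therefore depend on $J$ and $\kappa$ only through products $\kappa JJ$. It follows that (2.2) holds up to terms of order $J^2$.

We now evaluate (2.3) for $(i,j)=(0,\alpha)$, $(\alpha,0)$, $(0,0)$ and $(\alpha,\beta)$. Using factorization and dropping the brackets, we obtain

$$
\begin{aligned}
m_\alpha N^c_\alpha+J_\alpha Z^k&=0,\\
m_0N_\alpha+(k-1)(J\cdot N)Z^{k-2}N_\alpha+\sum_{\beta,\gamma}M^\alpha{}_\beta\,\kappa_{\beta\gamma}N^c_\gamma&=0,\\
m_0Z+(k-1)(J\cdot N)Z^{k-1}+\sum_{\beta,\gamma}\kappa_{\beta\gamma}N^c_\beta N^c_\gamma&=S,\\
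m_\beta M^\alpha{}_\beta+J_\beta N_\alpha Z^{k-1}&=\delta^\alpha_\beta\,S .
\end{aligned}
$$

The first two equations show that $N^c$ and $N$ vanish at $J=0$. The last two then give $Z=S/m_0$ and $M^\alpha{}_\beta=\delta^\alpha_\beta S/m_\alpha$, up to order $J^2$. Substituting these into the first two, we find at linear order

$$
N^c_\alpha=-\frac{Z^kJ_\alpha}{m_\alpha},\qquad N_\alpha=Z^{k+1}\sum_\beta\frac{\kappa_{\alpha\beta}J_\beta}{m_\alpha m_\beta}. \tag{2.9}
$$

We insert this in (2.8), integrate, and set $H_u$ to its expectation value $v$. The result is $W_{\rm eff}\supset\frac12(m_\nu)_{ab}\,\nu_a\nu_b$, with

$$
\boxed{\;(m_\nu)_{ab}=\frac{v^2}{m_0^{2k}}\left(\Lambda_h^{3n-F}\prod_i m_i\right)^{2k/n}\sum_{\alpha,\beta}\frac{y_{a\alpha}\,\kappa_{\alpha\beta}\,y_{b\beta}}{m_\alpha m_\beta}\;} \tag{2.10}
$$

The choice of root labels the vacuum and affects only an overall phase.

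Eq. (2.10) is our main result. It is the complete hidden sector contribution at second order in the portal coupling, including all resonances and multiparticle states. It involves only Lagrangian parameters and uses no expansion in the gauge coupling or in $1/n$. Since $\kappa$ is an arbitrary symmetric matrix, any pattern of neutrino masses and mixings can be accommodated.

### 2.3 Scaling and benchmarks

To compare with (1.1), take equal masses $m_i=m$ and normalize the quarks canonically at $M_{\rm UV}$. We write

$$
y=\frac{\hat\lambda}{M_{\rm UV}^{2k-1}},\qquad \kappa=\frac{\hat\mu}{M_{\rm UV}},\qquad \Lambda_h^{3n-F}=c^{\,n}M_{\rm UV}^{3n-F},\qquad c=e^{-8\pi^2/(ng_h^2)},
$$

where $g_h$ is the holomorphic gauge coupling at $M_{\rm UV}$. We define $\Lambda$ by

$$
m=M_{\rm UV}\,x^{3-\Delta},\qquad x=\Lambda/M_{\rm UV}.
$$

If the theory is near its fixed point at $M_{\rm UV}$, this is the scale at which the mass deformation becomes strong. Since $3-\Delta=3n/F$, Eq. (2.2) gives $S=c\Lambda^3$ and $Z=cM_{\rm UV}^2x^{\Delta}$. The total power of $x$ in (2.10) is $2(k+1)\Delta-6$. Using (2.5), we obtain

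$$
m_\nu=c^{2k}\,\hat\lambda\,\hat\mu\,\hat\lambda^T\,\frac{v^2}{M_{\rm UV}}\left(\frac{\Lambda}{M_{\rm UV}}\right)^{2\Delta_N+\Delta_{2N^c}-8}. \tag{2.11}
$$

The estimate (1.1) has become an equality, with its coefficient fixed by the gauge coupling. The exponent is positive for $k=1$ with $F>2n$, and for all $k\ge2$. In these theories, which lie outside (1.2), conformal running suppresses $m_\nu$ relative to $v^2/M_{\rm UV}$.

Table 1 gives four examples with $k=1$ and gauge group $SU(3)$. We take $v=174$ GeV and $c=6\times10^{-3}$. This corresponds to a canonical coupling $g\simeq3$ through $8\pi^2/g_h^2=8\pi^2/g^2+n\ln g^2$ [16].

| | $F$ | $\Delta_N$ | $\Delta_{2N^c}$ | $\hat\lambda$ | $\hat\mu$ | $\Lambda$ [GeV] | $M_{\rm UV}$ [GeV] | $m_\nu$ [eV] |
|---|---|---|---|---|---|---|---|---|
| I | 7 | 31/14 | 31/7 | 1 | 1 | 40 | $2\times10^6$ | 0.051 |
| II | 7 | 31/14 | 31/7 | 1 | 1 | 10 | $10^6$ | 0.056 |
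| III | 6 | 2 | 4 | 1 | 1 | 4 | $2\times10^{10}$ | 0.054 |
| IV | 5 | 17/10 | 17/5 | $10^{-5}$ | $5\times10^{-4}$ | 0.04 | $2\times10^6$ | 0.047 |

*Table 1: Neutrino masses from Eq. (2.11), with flavor indices suppressed.*

Benchmarks I and II have $2\Delta_N+\Delta_{2N^c}=62/7$ and reach the observed mass scale with unit couplings at a PeV cutoff. Benchmark III saturates the second condition in (1.2), while IV resembles the low cutoff examples of [6]. As in [6], the hierarchy $\Lambda\ll M_{\rm UV}$ is an input. Here it is technically natural, because the quark masses break chiral symmetries.

## 3 The Composite Spectrum

Eq. (2.10) does not require knowledge of the spectrum. We now identify the composite singlet neutrinos in a limit where the spectrum is calculable, which also provides a check.

Give flavors $0,\dots,n$ a common mass $m$, and the others a mass $m_h$, with $\xi=m/m_h\ll1$. The heavy masses end the conformal running. The remaining theory has $n+1$ flavors and confines. Its mesons and baryons have a Kähler potential that is smooth at the origin, and a superpotential [17]

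$$
W=\frac{BM\tilde B-\det M}{\Lambda_L^{2n-1}}+m\,{\rm tr}\,M,\qquad \Lambda_L^{2n-1}=\Lambda_h^{3n-F}m_h^{F-n-1}. \tag{3.1}
$$

The vacuum is at $M=Z\,\mathbb 1$ with $Z^n=m\Lambda_L^{2n-1}$, so that $S=mZ$ satisfies (2.2). Write $M=Z(\mathbb 1+\phi/f)$, where the unknown constant $f$ makes $\phi$ canonical. The meson superpotential becomes

$$
S\left[{\rm tr}\left(\mathbb 1+\frac{\phi}{f}\right)-\det\left(\mathbb 1+\frac{\phi}{f}\right)\right]=nS+\frac{S}{2f^2}\left[{\rm tr}\,\phi^2-({\rm tr}\,\phi)^2\right]+O(\phi^3). \tag{3.2}
$$

As $\xi\to0$, the mesons in the adjoint of the flavor group $SU(n+1)$ have mass $M_N=S/f^2$, and the singlet has mass $nM_N$. At fixed $m_h$ we have $f\propto Z\propto\xi^{1/n}$ up to logarithms. Hence $M_N\propto\xi^{1-1/n}$, while the baryon masses scale as $\xi^{1/n}$. For $n\ge3$ the adjoint is therefore the lightest multiplet.

For $n=3$ the adjoint decomposes as $\mathbf{15}=\mathbf 3+\bar{\mathbf 3}+\mathbf 8+\mathbf 1$. The fermions that carry lepton number form exactly three degenerate Dirac pairs $N_\alpha,N^c_\alpha$.

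The remaining terms of (2.4) give a Dirac mass $m_D=vyZ^k/f$ and a Majorana mass $\mu^c=\kappa Z^2/f^2$. The tree-level inverse seesaw yields

$$
m_\nu=\frac{m_D\,\mu^c\,m_D^T}{M_N^2}=\frac{v^2Z^{2k}}{m^2}\,y\kappa y^T . \tag{3.3}
$$

The unknown $f$ cancels, and the result agrees with (2.10). By Section 2, the same expression remains exact at $\xi=1$, where no state is parametrically light.

The singlet neutrinos share their multiplet with scalars and with mesons of zero lepton number. Small splittings decide whether $N\to\nu\phi$ is open. If it is closed, $N$ decays weakly as in [6]. If it is open, the decay chain ends in a scalar, as in the scenario of [8].

## 4 Neutrinoless Double Beta Decay

Neutrinoless double beta decay probes the Majorana mass at momenta of order 100 MeV. For $\Lambda$ below this scale, we need the large momentum behavior of the chirality-flipping correlator $\langle\mathcal O_N\mathcal O_N\rangle$. We denote its Lorentz scalar coefficient at Euclidean momentum $p$ by $\Sigma(p^2)$.

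We work to first order in $\kappa$ and take equal quark masses. Flavor symmetry then gives $\Sigma_{\alpha\beta}\propto\kappa_{\alpha\beta}$, so that

$$
m_\nu(p^2)=v^2\,y\,\Sigma(p^2)\,y^T=m_\nu\,\mathcal F(p^2),\qquad \mathcal F(0)=1 . \tag{4.1}
$$

Ref. [6] finds $\mathcal F\sim(\Lambda/p)^{8-2\Delta_N-\Delta_{2N^c}}$ from the conformal three-point function. By (2.7) that term is absent here, and we must examine all the others.

For $\Lambda\ll p\ll M_{\rm UV}$ we use the operator product expansion. Its coefficients are analytic in the deformations, with the nonperturbative effects contained in expectation values [18]. Up to logarithms, each term in $\Sigma$ has the form

$$
\kappa^q\,m^u\,(m^*)^l\,\langle X\rangle\;p^{-\sigma}, \tag{4.2}
$$

where $q$ is 0 or 1, $u$ and $l$ are nonnegative integers, and $X$ is a scalar operator. Lepton number excludes $\kappa^*$ at this order.

We may take $X$ to be a superconformal primary, because supersymmetry variations have zero expectation value. The deformations modify these variations, but this only produces further terms of the form (4.2).

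Let $r$ denote $3/2$ times the superconformal R-charge. The coefficient of a chiral primary of dimension $d$ in the superpotential has dimension $3-d$ and, as a spurion, $r=3-d$. Dimension and $r$ therefore coincide for both $m$ and $\kappa$. For $m^*$ they differ by $2(3-\Delta)$.

They also coincide for $\Sigma$. Its dimension is $2\Delta_N-4=2k\Delta-3$, and its charge is $2(k\Delta-3/2)$. Matching the dimension and charge of (4.2) to those of $\Sigma$, and subtracting the two conditions, gives

$$
\sigma=2l\,(3-\Delta)+\Delta_X-r_X . \tag{4.3}
$$

Unitarity leaves three possibilities for a scalar superconformal primary [19]:

- It is chiral or the identity, with $\Delta_X=r_X$.
- It is antichiral, with $\Delta_X=-r_X\ge1$.
- It satisfies $\Delta_X\ge|r_X|+2$.

The same classification was used for the product of two chiral operators at a fixed point in [20].

In the last two cases (4.3) gives $\sigma\ge2$. In the first case it gives $\sigma>2$ whenever $l\ge1$, because $\Delta<2$. The only remaining possibility is $l=0$ with $X$ chiral or the identity, for which $\sigma=0$. This would require a holomorphic invariant $JJ\kappa^qm^uX$ with the charges of a superpotential, which Appendix A excludes. We conclude that

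$$
\mathcal F(p^2)=O\!\left(\Lambda^2/p^2\right)\quad\text{up to logarithms}, \tag{4.4}
$$

for every theory in Section 2. The Majorana mass is thus an infrared quantity even when $\Delta_N>5/2$.

Neglecting nuclear excitation energies, the neutrino potential between two nucleons at separation $R$ is

$$
V(R)=\frac{(m_\nu)_{ee}}{2\pi^2}\int_0^\infty dp\;\mathcal F(p^2)\,\frac{\sin pR}{pR}. \tag{4.5}
$$

For $\mathcal F=1$ this is the usual $(m_\nu)_{ee}/4\pi R$. By (4.4), the integral $\int dp\,|\mathcal F|$ converges, and by dimensional analysis it is proportional to $\Lambda$. The potential is therefore bounded. For $\Lambda R\ll1$, its ratio to the usual potential is at most of order $\Lambda R$. A linear mass dependence is also known for light elementary singlets [21].

By comparison, a tail $(\Lambda/p)^\sigma$ with $0<\sigma<1$ reduces the potential only by $(\Lambda R)^\sigma$. All five benchmarks of [6] have such exponents, ranging from 0.1 to 0.95.

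## 5 Corrections

Eq. (2.10) is exact for a supersymmetric hidden sector at second order in the portal. The ordinary SM renormalization of $yv$ is perturbative, and we absorb it into the definition of this product. Three further effects remain. Unlike the results above, the statements in this section are order of magnitude estimates.

**Mixing.** Higher orders in the portal change $m_\nu$ by a relative amount of order the active–singlet mixing $U^2$. For $k=1$,

$$
U^2\sim\hat\lambda^2\left(\frac{v}{4\pi\Lambda}\right)^2x^{2\Delta-2},
$$

which is of order $10^{-9}$ to $10^{-7}$ in Table 1. For $\Delta_N>5/2$ the lepton number conserving correlator requires counterterms, as noted in [6]. The leading one is $\int d^4\theta\,J^\dagger J$. It affects the mixing, but changes $m_\nu$ only at relative order $\hat\lambda^2v^2/M_{\rm UV}^2$.

**Electroweak loops.** Inserting $\Sigma$ into a Higgs or $Z$ boson loop gives

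$$
\frac{\delta m_\nu}{m_\nu}\lesssim\frac{1}{16\pi^2v^2}\int dp^2\,|\mathcal F(p^2)| .
$$

This is the loop that is dominated by the cutoff in [3]. Here (4.4) limits it to $\Lambda^2/16\pi^2v^2$ times logarithms. This factor is about $3\times10^{-4}$ for Benchmark I and smaller for the others.

**Supersymmetry breaking.** The hidden soft terms must be small compared to the mass gap. This is natural in low scale gauge mediation, since the hidden fields are SM singlets. For $k=1$, visible soft masses $\tilde m$ generated at a messenger scale $M_{\rm mess}<M_{\rm UV}$ feed through the portal at two loops, giving

$$
\delta m_Q^2\sim\frac{\hat\lambda^2\tilde m^2}{(16\pi^2)^2}\left(\frac{M_{\rm mess}}{M_{\rm UV}}\right)^{2\Delta-2}.
$$

The relative correction to $m_\nu$ is of order $\delta m_Q^2/\Lambda^2$. For $\tilde m=1$ TeV and $M_{\rm mess}=100$ TeV, it is at the percent level for Benchmark II and below $10^{-3}$ for the others. These soft terms respect the $U(1)$ behind (2.7), so they cannot generate a Weinberg operator unsuppressed by the hidden quark masses.

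## 6 Conclusions

We have realized low scale partial compositeness of neutrinos in a family of four-dimensional gauge theories. The scaling dimensions and the mass gap follow from known gauge dynamics, and the Konishi anomaly determines the neutrino mass matrix exactly. A chiral symmetry of the fixed point removes the short distance contribution to the Weinberg operator. The restrictions (1.2) are then unnecessary for the neutrino mass, and order one couplings at the PeV scale suffice. The off-shell Majorana mass obeys the bound (4.4) throughout the family.

These results apply to supersymmetric hidden sectors, and do not fix the coefficient in (1.1) for a general CFT. The singlet neutrino masses and mixing angles still depend on an unknown Kähler normalization. We have also not repeated the collider and cosmological analyses of [6]. Those must now account for the additional mesons, the stable baryons and the discrete vacua of the hidden sector.

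## Appendix A: Absence of Holomorphic Counterterms

We show that, for $n>2k$, no holomorphic monomial with two or more superpotential couplings has the symmetries of a superpotential, provided it contains at most two factors of $J$ and one of $\kappa$. The method is the usual spurion analysis [14].

Treat the couplings as tensors of $SU(F)\times SU(F)$. Let $d$ be the number of mesons that a coupling multiplies, so that $d=1,k,2$ for $m,J,\kappa$ respectively. We assign axial and R charges as follows.

| | $M$ | $S$ | coupling | $\Lambda_h^{3n-F}$ | $W$ |
|---|---|---|---|---|---|
| $A$ | 1 | 0 | $-d$ | $F$ | 0 |
| $R'$ | 0 | 2 | 2 | $2(n-F)$ | 2 |

The superconformal R-charge is the anomaly-free combination $R'+\frac23\Delta A$. Baryon number requires baryons to appear in pairs $B\tilde B$, and each pair counts as $n$ mesons.

Consider a monomial with $t$ couplings, $w$ mesons, $s$ glueball operators and $j$ powers of $\Lambda_h^{3n-F}$. Let $E$ be the sum of $d-1$ over its couplings. The two charge conditions are

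$$
w-t-E+jF=0,\qquad t+s=1+j(F-n). \tag{A.1}
$$

Invariance under the center of one $SU(F)$ factor requires $w-t-E$ to be a multiple of $F$, so $j$ is an integer. Adding the two conditions gives

$$
w+s+jn=1+E . \tag{A.2}
$$

If $t\ge2$, the second condition in (A.1) forces $j\ge1$, and (A.2) then requires $n\le1+E$. With at most two factors of $J$ and one of $\kappa$, we have $E\le2(k-1)+1$. This implies $n\le2k$, contrary to our assumption.

Counterterms are polynomial in the fields and superpotential couplings. Holomorphy and lepton number force the $J^2$ term of $W_{\rm eff}$ to be linear in $\kappa$, so only monomials of the kind just considered could affect it. Those with $t=1$ have $j=s=0$ by the same argument, and are the terms already present in (2.4). Eq. (2.10) therefore has no counterterm ambiguity. The case $t\ge2$ also excludes the $\sigma=0$ terms of Section 4.
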